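# The Dyda–Vähäkangas fractional Hardy inequality by averaging the triangle inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of the main theorem of Dyda and Vähäkangas on fractional Hardy inequalities in metric measure spaces, and of its Euclidean form for plump sets with thin or fat boundary. Both follow by integrating the triangle inequality against an explicit kernel. The proofs cover all $0<p<\infty$ and all the original weights. They use neither exceptional sets nor Whitney cubes. In the fat case they also give the optimal localization radius.

## 1. The theorems

Let $(X,\rho,\mu)$ be a metric measure space and let $D\subsetneq X$ be nonempty and open. Write $\delta_x=\operatorname{dist}(x,X\setminus D)$ and $dx=\mu(dx)$. Balls are open. For $0<p<\infty$ and $\phi:(0,\infty)\to(0,\infty)$, put
$$
I(u)=\int_D\frac{|u(x)|^p}{\phi(\delta_x)}\,dx,\qquad
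E_R(u)=\int_D\int_{D\cap B(x,R\delta_x)}\frac{|u(x)-u(y)|^p}{\phi(\delta_x)\,\delta_x^d}\,dy\,dx .
$$
The inequality to be proved is
$$
I(u)\le c\,E_R(u)\qquad\text{for all measurable } u \text{ with } I(u)<\infty. \tag{1}
$$

**Weights.** Let $\eta\in\mathbb R$ and $H\in(0,1]$, and consider the inequality
$$
\phi(s)\ge H\,(s/r)^{\eta}\,\phi(r). \tag{2}
$$
We write $\phi\in\mathrm{WLSC}$ if (2) holds for all $s\ge r>0$, and $\phi\in\mathrm{WUSC}$ if it holds for all $0<s\le r$. These are the classes $\mathrm{WLSC}(\eta,0,H)$ and $\mathrm{WUSC}(\eta,0,H^{-1})$ of [DV].

**The domain condition.** Let $a>0$, $a\ne1$, $\gamma\in\mathbb R$ and $d>0$. The set $D$ satisfies $DC(a,\gamma,d)$ if there are a constant $M$ and families $\{B_j^n\}_j$ of subsets of $D$, one possibly empty family for each $n\in\mathbb Z$, with the following properties.

- **(B1)** $1\le\sum_{n,j}\mathbf 1_{B_j^n}\le M$ on $D$.
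- **(B2)** $M^{-1}a^n\le\delta_x\le Ma^n$ for $x\in B_j^n$, and $M^{-1}a^{nd}\le\mu(B_j^n)\le Ma^{nd}$.
- **(B3)** For each integer $k>M$ and each $B_j^n$ there is a nonempty finite set of indices $V_j^n=V_j^n(k)$ such that $\rho(x,y)\le M\max(a^n,a^{n+k})$ whenever $x\in B_j^n$, $i\in V_j^n$ and $y\in B_i^{n+k}$.
- **(B4)** $\sum_{j:\,i\in V_j^n}1/\#V_j^n\le Ma^{k\gamma}$ for all $n$, $i$ and $k>M$.

As is implicit in [DV], the function $x\mapsto\phi(\delta_x)$ and the sets $B_j^n$ are measurable, and the families are countable. In particular $\mu$ is $\sigma$-finite on $D$.

**Theorem A** (the main theorem, [DV, Theorem 5]). *Let $D$ satisfy $DC(a,\gamma,d)$. Suppose that either*

- *$a<1$, $\eta+\gamma-d>0$ and $\phi\in\mathrm{WLSC}$; or*
- *$a>1$, $\eta+\gamma-d<0$ and $\phi\in\mathrm{WUSC}$.*

*Then for every $0<p<\infty$ there are $c,R>0$ such that (1) holds.*

Now let $X=\mathbb R^d$ with Lebesgue measure. The set $D$ is *$\kappa$-plump*, where $0<\kappa<1$, if for all $\xi\in\overline D$ and $0<r<\operatorname{diam}D$ there is $z$ with $|z-\xi|\le r$ and $B(z,\kappa r)\subset D$.

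Let $N(\xi,s,r)$ be the least number of balls of radius $r$, centred in $\partial D$, that cover $\partial D\cap B(\xi,s)$. The *upper Assouad dimension* $\overline{\dim}_A\partial D$ is the infimum of those $\gamma\ge0$ for which there is $C>0$ with
$$
N(\xi,s,r)\le C(s/r)^\gamma\qquad(\xi\in\partial D,\ 0<r<s<2\operatorname{diam}\partial D). \tag{3}
$$
The *lower Assouad dimension* $\underline{\dim}_A\partial D$ is the supremum of those $\gamma\ge0$ for which there is $C>0$ with
$$
N(\xi,s,r)\ge C(s/r)^\gamma\qquad(\xi\in\partial D,\ 0<r<s<2\operatorname{diam}\partial D). \tag{4}
$$
Taking $C\ge 1$, we may use (3) for all $0<r<s$. Indeed, let $\Delta=\operatorname{diam}\partial D$ and $s\ge2\Delta$. Then $N(\xi,s,r)=1$ if $r>\Delta$, and $N(\xi,s,r)=N(\xi,\tfrac32\Delta,r)$ otherwise.

**Theorem B** (the Euclidean form, [DV, Theorem 1]). *Let $D\subsetneq\mathbb R^d$ be nonempty, open and $\kappa$-plump. Suppose that either*

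- **(T)** *$\overline{\dim}_A\partial D<d-\eta$, $D$ is unbounded, and $\phi\in\mathrm{WUSC}$; or*
- **(F)** *$\underline{\dim}_A\partial D>d-\eta$, $D$ is bounded or $\partial D$ is unbounded, and $\phi\in\mathrm{WLSC}$.*

*Then for every $0<p<\infty$ there are $c,R>0$ such that (1) holds.*

## 2. Previous work and what is new

Both theorems are due to Dyda and Vähäkangas [DV], who refined a method of Dyda [D].

Their proof of Theorem A introduces the exceptional set, depending on $u$, where a pointwise Hardy inequality fails. It shows by contradiction that, for $x$ in this set, $|u(y)|$ is comparable to $|u(x)|$ on at least half of each associated set $B_i^{n+k}$. From this it bounds the supremum of the integrand on each piece of the exceptional set. It then sums, absorbs, and recombines the exceptional set with its complement.

Their proof of Theorem B takes two further sections to verify (B1)–(B4). These use Whitney decompositions, two constructions of the sets $V_j^n$, the $5r$-covering theorem, and a counting lemma for Whitney cubes.

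I know of no other proof of either theorem at full strength. Later papers obtain related inequalities for power weights, under different hypotheses, using Muckenhoupt weights [DILTV], the geometry of John domains [DLV1], or maximal functions [DLV2]. Dyda and Kijaczko [DK] added a bounded version of case (T). They call the original proof "quite involved and technical", and for that reason reduce their case to (T) instead of adapting the argument.

**What is new.**

1. Theorem A is reduced to one three-line estimate (Section 3) and the two marginals of an explicit kernel (Section 4). The exceptional set, the half-measure claim and the supremum estimate disappear. No construction depends on $u$.
2. Theorem B is derived directly from the same estimate (Section 5), with no Whitney cubes and no use of $DC(a,\gamma,d)$. Up to normalization, one kernel serves both cases.
3. The proof shows that every $R>1$ works in case (F), which is optimal. It also recovers the theorem of [DK] in a few lines (Section 6).

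The only outside result used in the proofs of Theorems A and B is Tonelli's theorem.

**Credit for ideas.** Comparing two distant scales and absorbing a small multiple of $I(u)$ is the strategy of [D, DV]. The use of coverings in case (T), and of packings with plumpness in case (F), also comes from [DV]. Averaging the triangle inequality is a known route to the fractional Hardy inequality on the half-line; I recall it from Mironescu's survey [M]. Estimating a kernel through its two marginals is the idea of Schur's test.

## 3. The averaging lemma

We compare $u(x)$ with $u(y)$ at points $y$ that are about $t$ times as far from $X\setminus D$ as $x$ is. The parameter $t$ runs through a sequence, in one of two regimes:

- **inward:** $t\to0$, $\ \eta+\gamma-d>0$ and $\phi\in\mathrm{WLSC}$;
- **outward:** $t\to\infty$, $\ \eta+\gamma-d<0$ and $\phi\in\mathrm{WUSC}$.

In both regimes $t^{\eta+\gamma-d}\to0$. Constants implicit in $\lesssim$, $\gtrsim$ and $\approx$ never depend on $t$, on $u$, or on the points involved.

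**Lemma.** *Let $\mu$ be $\sigma$-finite on $D$. In either regime, suppose that for each $t$ there are a number $R=R(t)$ and a measurable kernel $K=K_t\ge0$ on $D\times D$ such that:*

- **(K1)** *$\int_DK(x,y)\,dy\gtrsim1$ for all $x$;*
- **(K2)** *$\int_DK(x,y)\,dx\lesssim t^{\gamma-d}$ for all $y$;*
- **(K3)** *wherever $K(x,y)>0$, we have $\delta_y\approx t\delta_x$, $\ \rho(x,y)<R\delta_x$ and $K(x,y)\lesssim\delta_y^{-d}$.*

*Then (1) holds with $R=R(t)$ and $c\lesssim t^{-d}$, for every $t$ far enough along the sequence.*

*Proof.* Let $K(x,y)>0$, so that $\delta_y\approx t\delta_x$. For $t$ far enough along the sequence, this gives $\delta_y\le\delta_x$ in the inward regime and $\delta_y\ge\delta_x$ in the outward regime. In both cases (2) applies with $s=\delta_x$ and $r=\delta_y$, and yields $1/\phi(\delta_x)\lesssim t^\eta/\phi(\delta_y)$.

Since $|u(x)|^p\le2^p|u(x)-u(y)|^p+2^p|u(y)|^p$ for every $p>0$,
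$$
\begin{aligned}
I(u)&\lesssim\int_D\int_D\frac{|u(x)|^p}{\phi(\delta_x)}K(x,y)\,dy\,dx\\
&\lesssim\int_D\int_D\frac{|u(x)-u(y)|^p}{\phi(\delta_x)}K(x,y)\,dy\,dx
+t^\eta\int_D\int_D\frac{|u(y)|^p}{\phi(\delta_y)}K(x,y)\,dy\,dx\\
&\lesssim t^{-d}E_R(u)+t^{\eta+\gamma-d}I(u).
\end{aligned}\tag{5}
$$
The first line is (K1). The last line uses (K3) for the first term, and Tonelli's theorem with (K2) for the second. Since $t^{\eta+\gamma-d}\to0$ and $I(u)<\infty$, the last term can be absorbed into the left side. ∎

## 4. Proof of Theorem A

Let $t=a^k$, where $k>M$ is an integer tending to infinity. This is the inward regime if $a<1$ and the outward regime if $a>1$. Put
$$
K(x,y)=\sum_{n,j}\frac{\mathbf 1_{B_j^n}(x)}{\#V_j^n}\sum_{i\in V_j^n}\frac{\mathbf 1_{B_i^{n+k}}(y)}{\mu(B_i^{n+k})},
\qquad R=M^2(1+t).
$$

*(K1).* By (B1), $\int_DK(x,y)\,dy=\sum_{n,j}\mathbf 1_{B_j^n}(x)\ge1$.

*(K2).* By (B1), (B4) and (B2),
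$$
\int_DK(x,y)\,dx=\sum_{n,i}\mathbf 1_{B_i^{n+k}}(y)\sum_{j:\,i\in V_j^n}\frac1{\#V_j^n}\,\frac{\mu(B_j^n)}{\mu(B_i^{n+k})}
\le M\cdot Mt^\gamma\cdot M^2t^{-d}.
$$

*(K3).* If $K(x,y)>0$, then (B2) and (B3) give $\delta_y\approx t\delta_x$ and $\rho(x,y)\le Ma^n\max(1,t)<R\delta_x$. By (B1), at most $M^2$ terms of $K(x,y)$ are nonzero. By (B2), each is at most $M^{1+d}\delta_y^{-d}$.

The Lemma now gives (1). ∎

## 5. Proof of Theorem B

Fix $\varepsilon\in(0,1]$. The value $\varepsilon=1$ suffices here; smaller values are used in Section 6.

- In case (T), choose $0\le\gamma<d-\eta$ satisfying (3), and let $t\to\infty$ with $t\ge2$. This is the outward regime.
- In case (F), choose $\gamma\ge0$ with $\gamma>d-\eta$ satisfying (4), and let $t\to0$ with $t<\varepsilon/2$. This is the inward regime.

Put $\theta=\kappa/4$ and $R=1+\varepsilon+t$. Define
$$
G=\{(x,y)\in D\times D:\ \theta t\delta_x<\delta_y<t\delta_x,\ \ |x-y|<R\delta_x\},
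$$
$$
K(x,y)=\min(1,t^\gamma)\,\delta_y^{-d}\,\mathbf 1_G(x,y).
$$
The set $G$ is open, so $K$ is measurable, and (K3) holds by definition. It remains to check (K1) and (K2). For $x\in D$, let $x^*\in\partial D$ be a point with $|x-x^*|=\delta_x$. We use two observations.

**(a)** *Fix $x\in D$. For every $\xi\in\partial D\cap B(x^*,\varepsilon\delta_x)$,*
$$
\int_{D\cap B(\xi,\,t\delta_x)}\delta_y^{-d}\,\mathbf 1_G(x,y)\,dy\gtrsim1 .
$$
To see this, put $h=t\delta_x$. Then $h/2<\operatorname{diam}D$, because $D$ is unbounded in case (T) and $t<1$ in case (F). Plumpness gives $z$ with $|z-\xi|\le h/2$ and $B(z,2\theta h)\subset D$. Every $y\in B(z,\theta h)$ satisfies
$$
|y-\xi|<h,\qquad\theta h<\delta_y<h,\qquad|x-y|<\delta_x+\varepsilon\delta_x+h=R\delta_x .
$$
Hence the integral is at least $h^{-d}|B(z,\theta h)|\approx1$.

**(b)** *Fix $y\in D$ and put $r=\delta_y/(\theta t)$, so that $r^d\delta_y^{-d}\approx t^{-d}$. If $(x,y)\in G$, then $\delta_x<r$ and $|x-y|<Rr$.* This is immediate from the definition of $G$.

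**Case (T).** Here $K=\delta_y^{-d}\mathbf 1_G$ and $R\le2t$. Condition (K1) is (a) with $\xi=x^*$.

For (K2), fix $y$ and let $(x,y)\in G$. By (b),
$$
|x^*-y^*|\le\delta_x+|x-y|+\delta_y<4tr .
$$
By (3), the set $\partial D\cap B(y^*,4tr)$ is covered by $\lesssim t^\gamma$ balls of radius $r$. One of them contains $x^*$. Since $\delta_x<r$, the concentric ball of radius $2r$ contains $x$. Therefore
$$
\int_DK(x,y)\,dx\lesssim t^\gamma r^d\delta_y^{-d}\approx t^{\gamma-d}.
$$

**Case (F).** Here $K=t^\gamma\delta_y^{-d}\mathbf 1_G$ and $R<3$. Condition (K2) follows from (b):
$$
\int_DK(x,y)\,dx\le t^\gamma\delta_y^{-d}\,|B(y,3r)|\approx t^{\gamma-d}.
$$

For (K1), fix $x$ and note that $2\delta_x\le\operatorname{diam}\partial D$. This is trivial if $\partial D$ is unbounded. If $D$ is bounded, it holds because a line through $x$ meets $\partial D$ on both sides of $x$.

Take a maximal set of points $\xi_1,\dots,\xi_m\in\partial D\cap B(x^*,\varepsilon\delta_x)$ with mutual distances at least $2t\delta_x$. By maximality and (4),
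$$
m\ge N(x^*,\varepsilon\delta_x,2t\delta_x)\gtrsim t^{-\gamma}.
$$
The balls $B(\xi_i,t\delta_x)$ are disjoint, so (a) gives $\int_DK(x,y)\,dy\gtrsim t^\gamma m\gtrsim1$.

In both cases the Lemma gives (1). ∎

## 6. Two by-products

**Corollary 1.** *In case (F), inequality (1) holds for every $R>1$, with $c$ depending on $R$. It can fail for $R=1$.*

*Proof.* Section 5 proves (1) with a radius $1+\varepsilon+t<1+2\varepsilon$, where $\varepsilon\in(0,1]$ is arbitrary. Since $E_R$ increases with $R$, the first claim follows.

For the second, let $D\subset\mathbb R$ be the complement in $[0,1]$ of the middle-thirds Cantor set. This set is plump. Indeed, for $\xi\in[0,1]$ and $0<r<1$, the interval $[\xi-r,\xi+r]\cap[0,1]$ contains a triadic interval of length greater than $r/6$, whose open middle third lies in $D$.

The boundary $\partial D$ is the Cantor set, whose lower Assouad dimension is $\log2/\log3>1/2$. So (F) holds with $\eta=1/2$ and $\phi(s)=s^{1/2}$. For $u=\mathbf 1_{(1/3,2/3)}$ we have $0<I(u)<\infty$. But $E_1(u)=0$, because each ball $B(x,\delta_x)$ lies in a single component of $D$. ∎

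**Corollary 2** (case (T′) of [DK]). *In case (T), replace "$D$ is unbounded" by "$D$ is bounded". Then there are $c,R>0$ such that*
$$
I(u)\le c\,E_R(u)+c\int_D|u|^p\,dx\qquad\text{whenever } I(u)<\infty .
$$

*Proof.* Unboundedness was used only in (a), which remains valid when $\delta_x<r_0:=2\operatorname{diam}(D)/t$. So (K2) and (K3) hold, and (K1) holds for these $x$. Thus (5) holds with its left side restricted to $\{\delta_x<r_0\}$. For a fixed large $t$ we obtain
$$
I(u)\le c\,E_R(u)+\tfrac12I(u)+\int_{\{\delta_x\ge r_0\}}\frac{|u(x)|^p}{\phi(\delta_x)}\,dx .
$$
By (2) with $r=\operatorname{diam}D$, the function $\phi$ is bounded away from zero on $[r_0,\operatorname{diam}D]$. Absorbing $\frac12I(u)$ finishes the proof. ∎
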